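\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The maximum of log-correlated Gaussian fields:\\ a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Roy and Zeitouni proved that the centered maximum of a log-correlated Gaussian field converges in law to a randomly shifted Gumbel distribution when the covariances converge at the microscopic and macroscopic scales. We give a short and self-contained proof under the same assumptions, including the identification of the shift through the derivative martingale. The main step shows that the law of the maximum is continuous in the covariance, for a weighted norm that discounts the intermediate scales. This follows from the convexity of the maximum and a bound on its right tail, without any information on the location of the near-maxima.
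\end{abstract}

\section{Introduction}

Limit laws for maxima of log-correlated fields were first found on trees. Bramson \cite{B78,B83} treated branching Brownian motion, Lalley and Sellke \cite{LS} expressed its limit law through the derivative martingale, and Bachmann \cite{Ba} and A\"{\i}d\'ekon \cite{Ai} treated branching random walk (BRW). Beyond trees, convergence was proved for the planar discrete Gaussian free field by Bramson, Ding and Zeitouni \cite{BDZ}, and for $*$-scale invariant fields by Madaule \cite{Ma}.

Ding, Roy and Zeitouni \cite{DRZ} then gave a criterion that involves only the covariance. Schweiger and Zeitouni \cite{SZ} extended it to fields with rare defects, following the same route, and we know of no other proof in this generality. The purpose of this paper is to give a simpler proof of the theorem of \cite{DRZ}.

Fix $d\ge1$. Let $V_N=\{0,\dots,N-1\}^d$ and $V_N^\delta=V_N\cap[\delta N,(1-\delta)N]^d$. We write $|\cdot|$ for the $\ell^\infty$ norm (the choice of norm affects only constants), and set
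\[
\gamma=\sqrt{2d},\qquad n=\log N,\qquad \tau_N(u,v)=n-\log_+|u-v|.
\]
For each $N$ let $\varphi_N=\{\varphi_{N,v}:v\in V_N\}$ be a centered Gaussian field. The assumptions of \cite{DRZ} are as follows.
\begin{itemize}
\item[(A.0)] For some $\alpha_0>0$, all $N$ and all $u,v\in V_N$, we have $\var\varphi_{N,v}\le n+\alpha_0$ and
\[
\E(\varphi_{N,u}-\varphi_{N,v})^2+|\var\varphi_{N,u}-\var\varphi_{N,v}|\le2\log_+|u-v|+4\alpha_0 .
\]
\item[(A.1)] For each $\delta>0$, the difference $\Cov(\varphi_{N,u},\varphi_{N,v})-\tau_N(u,v)$ is bounded uniformly in $N$ and $u,v\in V_N^\delta$.
\item[(A.2)] There are a continuous $f:(0,1)^d\to\R$ and a function $g:\Z^d\times\Z^d\to\R$ such that, for all $\delta,R>0$, as $N\to\infty$,
\[
\Cov(\varphi_{N,y+u},\varphi_{N,y+v})=n+f(y/N)+g(u,v)+o(1)
\]
uniformly in $y\in V_N^\delta$ and $u,v\in[0,R]^d\cap\Z^d$.
\item[(A.3)] There is a function $h$, continuous off the diagonal of $(0,1)^d\times(0,1)^d$, such that, for all $\delta,R>0$, as $N\to\infty$,
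\[
\Cov(\varphi_{N,u},\varphi_{N,v})=h(u/N,v/N)+o(1)
\]
uniformly in $u,v\in V_N^\delta$ with $|u-v|\ge N/R$.
\end{itemize}
Put $M_N=\max_{v\in V_N}\varphi_{N,v}$, $m(T)=\gamma T-\frac3{2\gamma}\log T$ and $m_N=m(n)$. We prove the following three results, which are Theorems 1.2--1.4 of \cite{DRZ}. The second is the main one.

\begin{theorem}\label{thm-tight}
Assume (A.0) and (A.1). There are $C,c>0$ such that $\P(|M_N-m_N|>z)\le Ce^{-cz}$ for all large $N$ and all $z\ge0$.
\end{theorem}

\begin{theorem}\label{thm-conv}
Assume (A.0)--(A.3). Then $M_N-\E M_N$ converges in distribution.
\end{theorem}

The limit is described by the analogue of the derivative martingale,
\[
\mathcal Z_N=\sum_{v\in V_N}(\gamma n-\varphi_{N,v})e^{-\gamma(\gamma n-\varphi_{N,v})}.
\]

\begin{theorem}\label{thm-law}
Assume (A.0)--(A.3). Then $\mathcal Z_N$ converges in law to a random variable $\mathcal Z$ with values in $(0,\infty)$, and there is a constant $\beta^*\in(0,\infty)$ such that
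\[
\lim_{N\to\infty}\P(M_N\le m_N+x)=\E\exp(-\beta^*e^{-\gamma x}\mathcal Z)\qquad\text{for all }x\in\R .
\]
\end{theorem}

\noindent{\bf The strategy of the proof.}
In \cite{DRZ}, the field is replaced by the sum of a coarse field, a modified BRW \cite{BZ} and independent local fields. At intermediate scales this changes the covariance by a term of order one. Showing that this error is harmless takes three steps: tightness, a theorem excluding near-maxima at intermediate distances (extending \cite{DZ}), and an invariance property of the maximum (based on \cite{BL}). The tail asymptotics of the approximating field are then obtained by adapting arguments of \cite{BDZ}.

We keep the idea of a three-scale approximation, and justify it differently. Set
\[
\rho_N=\tau_N\wedge(n-\tau_N),\qquad w_N=(1+\rho_N)^{1/4}.
\]
The weight $w_N(u,v)$ is of order one when $|u-v|$ is of order $1$ or $N$, and is large in between. The argument has three parts.
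\begin{enumerate}
\item A change of order $w_N$ in the covariance keeps the maximum below $m_N+O(1)$. This is a first moment bound on a tree (Section~\ref{sec-tail}).
\item There is a field $H$, a linear function of $\varphi_N$, such that adding $\pm\eps H$ changes the covariance by about $\pm\eps w_N$. The function $t\mapsto\max(\varphi_N+tH)$ is convex, and by the first part it is at most $m_N+O(1)$ at $t=\pm1$. Hence adding $\pm\eps H$ barely moves the maximum. By Slepian's inequality, neither does any change of the covariance by at most $\eps w_N$ (Section~\ref{sec-stab}).
\item This tolerance is large enough to put an ordinary BRW at the intermediate scales, where a first and second moment computation gives the limit (Section~\ref{sec-limit}).
\end{enumerate}
The geometry of near-maxima, the invariance property and the modified BRW are not used. Tightness becomes a by-product, and no estimate is imported from the literature on extremes.

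Several ingredients have precedents. Perturbing a band of scales and using convexity is the method of Bovier and Kurkova \cite{BK}, which Arguin and Zindy \cite{AZ} applied to the leading order of the free energy of a log-correlated field. We use convexity at the precision of the limit law. Junnila and Saksman \cite{JS} proved a related stability theorem for multiplicative chaos, by way of non-atomicity. The barrier method of the Appendix goes back to \cite{B78,B83} and is close to \cite{Ai,BDZ}. Our ballot estimate combines the argument of Aurzada and Kramm \cite{AK} with log-concavity. The use of log-concavity to bound a left tail appears in \cite[Section 5]{PV}.

\medskip
\noindent{\bf Conventions and tools.}
All fields are centered Gaussian, $N\ge3$, and $G$ is a standard Gaussian variable independent of everything else. The constants $C,c>0$ may change from line to line and never depend on $N$. We write $\Cov\phi$ for the covariance matrix of a field $\phi$, and $\preceq$ for stochastic domination. Apart from textbook facts about Brownian motion \cite{RY}, we use two results on fields indexed by a finite set.
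\begin{itemize}
\item \emph{Slepian's inequality} \cite{Sl}. If $\Cov\phi\ge\Cov\xi$ entrywise, with equality on the diagonal, then $\max\phi\preceq\max\xi$.
\item \emph{Pr\'ekopa's theorem} \cite{Pr}. The probability $\P(\phi_v\le a_v\text{ for all }v)$ is a log-concave function of the vector $(a_v)$.
\end{itemize}

\section{The right tail of the maximum}\label{sec-tail}

This section gives upper bounds for a class of fields that is wider than (A.0). Call a field $\phi$ on a subset of $V_N$ \emph{$\alpha$-bounded} if, for all $u,v$,
\[
\var\phi_v\le n+\alpha,\qquad
\E(\phi_u-\phi_v)^2+|\var\phi_u-\var\phi_v|\le2\log_+|u-v|+\alpha w_N(u,v).
\]
Under (A.0), $\varphi_N$ is $4\alpha_0$-bounded. Since $w_N\ge1$, with equality on the diagonal, any field with $|\Cov\phi-\tau_N|\le\alpha w_N$ is $6\alpha$-bounded.

\begin{prop}\label{prop-upper}
Let $\phi$ be $\alpha$-bounded.
\begin{itemize}
\item[(a)] There is $C=C(d,\alpha)$ such that $\P(\max\phi>m_N+z)\le Cze^{-\gamma z-z^2/(Cn)}$ for all $z\ge1$.
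\item[(b)] For $x\in\R$ and $\eta>0$ there is $\lambda=\lambda(d,\alpha,x,\eta)>0$ such that $\P(\max_S\phi>m_N+x)\le\eta$ for every set $S$ with $|S|\le\lambda N^d$.
\end{itemize}
\end{prop}

\subsection{Trees and branching random walk}

A \emph{tree of height $T$} on a finite set is a symmetric function $\sigma(u,v)\in[0,T]$ such that $\{\sigma\ge t\}$ is an equivalence relation for each $t\le T$. Let $\mathcal N(t)$ be its number of classes. The tree carries standard Brownian motions $X_v(t)$, $t\le T$, such that $X_u$ and $X_v$ coincide up to time $\sigma(u,v)$ and have independent increments afterwards. The field $X_v=X_v(T)$ has covariance $\sigma$.

The \emph{dyadic tree} on $V_N$ has height $n$ and is given by $\hat\tau_N(u,v)=(n-\log s)_+$, where $s\in\{1,2,4,\dots\}$ is the side of the smallest dyadic cube containing $u$ and $v$. It satisfies $\hat\tau_N\le\tau_N$ and $\mathcal N(t)\le3^de^{dt}$. We call its field the \emph{BRW on $V_N$}.

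Let $\omega_T(t)=(1+t\wedge(T-t))^{1/4}$, so that $w_N=\omega_n(\tau_N)$. For a random variable $Y$ with values in $[-\infty,\infty)$, set
\[
\beta(Y)=\sqrt{2/\pi}\int_0^\infty ye^{\gamma y}\,\P(Y>y)\,dy .
\]
The next two lemmas are proved in the Appendix. In both, $\eps\in(0,1]$, $z\ge1$, the variables $Y_v$ are independent of the Brownian motions, and $C$ is an absolute constant.

\begin{lemma}\label{lem-first}
Consider a tree of height $T\ge1$ with $\mathcal N(t)\le e^{dt+A\omega_T(t)}$ for all $t\le T$, and let $\theta=m(T)/T$. Then
\[
\P\big(\max_v(X_v+Y_v)>m(T)+z\big)\le ze^{-\theta z}\Big(C_{A,\eps}\,e^{-z^2/(10T)}+e^{C\eps}e^{-dT}\sum_v\beta(Y_v)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem-second}
Let $X$ be the BRW on $V_N$, and let $B=B_N\subseteq V_N$ satisfy $|B|\ge\lambda N^d$.
\begin{itemize}
\item[(a)] If $z\le2\sqrt n$, then $\P(\max_BX>m_N+z)\ge c\lambda ze^{-\gamma z}$.
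\item[(b)] If the $Y_v$ are i.i.d.\ copies of a fixed variable $Y$ with $\beta(Y)<\infty$, then
\[
\liminf_{N\to\infty}\P\big(\max_{v\in B}(X_v+Y_v)>m_N+z\big)\ge\lambda\,\frac{e^{-C\eps}\beta(Y)}{1+C_\eps\beta(Y)}\,ze^{-\gamma z}.
\]
\end{itemize}
\end{lemma}

The covariance $\hat\tau_N$ is much smaller than $\tau_N$ for nearby points on opposite sides of a dyadic wall. Deleting a few points repairs this.

\begin{lemma}\label{lem-good}
For each $r\ge1$ there is $B\subseteq V_N$ with $|B|\ge(1-16d/r)N^d$ such that $0\le\tau_N-\hat\tau_N\le C\log(1+r+\rho_N)$ on $B\times B$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $p=\log_2N$. For each integer $0\le j\le p$, let $r_j=(r+j\wedge(p-j))^2$, and let $s_j$ be the power of two in $[2^jr_j,2^{j+1}r_j)$. Delete $u$ if some $v\in V_N$ with $|u-v|<2^{j+1}$ lies in a different dyadic cube of side $s_j$. At most $dN/s_j$ walls of these cubes cut $V_N$, and each causes at most $2^{j+2}N^{d-1}$ deletions. The proportion deleted is therefore at most $\sum_j4d/r_j\le16d/r$.

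If $u,v$ remain and $2^j\le|u-v|<2^{j+1}$, they share a dyadic cube of side $s_j$. Thus $\hat\tau_N(u,v)\ge\tau_N(u,v)-\log(2r_j)$. Since $j\wedge(p-j)\le1+2\rho_N(u,v)$, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-upper}}

Define a tree of height $T=n+C_1$ on $V_N$ by
\[
\sigma(u,v)=C_1+\min\{t-\alpha\omega_n(t):\hat\tau_N(u,v)\le t\le n\},\qquad u\ne v,
\]
where $C_1=C_1(\alpha)\ge\alpha$ is large enough that $\sigma\ge0$. This is a tree because $\sigma$ is a nondecreasing function of $\hat\tau_N$. Taking $t=\tau_N(u,v)$ shows that, for $u\neq v$,
\[
\E(X_u-X_v)^2=2(T-\sigma(u,v))\ge2\log_+|u-v|+2\alpha w_N(u,v).
\]
We have $\omega_n(t')\le\omega_n(t)+|t'-t|^{1/4}$. Hence, for a large enough $A=A(\alpha)$, the inequality $t'\ge t+A\omega_n(t)$ implies $t'-\alpha\omega_n(t')\ge t$. So $\hat\tau_N\ge t+A\omega_n(t)$ implies $\sigma\ge t$, and $\mathcal N(t)\le3^de^{dt+dA\omega_n(t)}$ for $t\le n$. Since also $\mathcal N(t)\le N^d$, Lemma~\ref{lem-first} applies to this tree.

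As in \cite[Section 2]{DRZ}, we equalize the variances by setting $\hat\phi_v=\phi_v+(T-\var\phi_v)^{1/2}G$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, we get $\E(\hat\phi_u-\hat\phi_v)^2\le\E(X_u-X_v)^2$. Restricting to $\{G\ge0\}$ and using Slepian's inequality, for all $S$ and $t$,
\[
\P(\max_S\phi>t)\le2\,\P(\max_S\hat\phi>t)\le2\,\P(\max_SX>t).
\]
Note that $0\le m(T)-m_N\le\gamma C_1$.

Part (a) follows from Lemma~\ref{lem-first} with $\eps=1$ and $Y_v=0$, because $\gamma-\theta=O(T^{-1}\log T)$ gives $(\gamma-\theta)z\le C+z^2/(20T)$. For (b), take $Y_v=z+\gamma C_1+|x|$ on $S$ and $Y_v=-\infty$ elsewhere. Since $\theta\ge1$, the probability in (b) is at most
\[
Cze^{-z}\big(1+\lambda\,\beta(z+\gamma C_1+|x|)\big).
\]
Choose $z$ large and then $\lambda$ small. \qed

\section{Stability of the maximum and tightness}\label{sec-stab}

In this section $V\subseteq V_N$ is a cube of side at least $N/4$, and $\phi$ is a field on $V$ with
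\begin{equation}\label{eq-log}
|\Cov\phi-\tau_N|\le\alpha .
\end{equation}
Constants depend only on $d$ and $\alpha$, and we omit the index $N$ from $\tau,\rho,w$. The following theorem is the main step of the paper.

\begin{theorem}\label{thm-stab}
For $x\in\R$ and $\eta>0$ there is $\eps=\eps(d,\alpha,x,\eta)>0$ with the following property. If $\xi$ is a field on $D\subseteq V$ and
\begin{equation}\label{eq-close}
|\Cov\xi-\Cov\phi|\le\eps w\quad\text{on }D\times D,
\end{equation}
then
\[
\P(\max_D\xi\le m_N+x-\eta)-\eta\le\P(\max_D\phi\le m_N+x)\le\P(\max_D\xi\le m_N+x+\eta)+\eta .
\]
\end{theorem}

The same method gives a lower bound on the right tail.

\begin{prop}\label{prop-lower}
For large $N$ and $1\le z\le\sqrt n$, we have $\P(\max_V\phi>m_N+z)\ge cze^{-\gamma z}$.
\end{prop}

\subsection{A perturbation built from the field}

\begin{lemma}\label{lem-H}
There is a field $H$ on $V$, a linear function of $\phi$, such that for all $u,v\in V$,
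\[
\var H_v\le C,\qquad w(u,v)-C\le\Cov(\phi_u,H_v)\le Cw(u,v).
\]
\end{lemma}

\begin{proof}
For $0\le t\le n$, put $R=Ne^{-t}$, and let $\phi^t_v$ be the average of $\phi$ over $U=\{u'\in V:|u'-v|<R\}$. This set has at least $(R/4)^d$ points. We claim that
\begin{equation}\label{eq-avg}
\Cov(\phi_u,\phi_v^t)=t\wedge\tau(u,v)+O(1).
\end{equation}
If $|u-v|\ge2R$, then $\tau(u,u')=\tau(u,v)+O(1)$ for all $u'\in U$, and $\tau(u,v)\le t$. If $|u-v|<2R$, then $\tau(u,v)\ge t-\log2$, and the average of $\tau(u,\cdot)$ over $U$ is $t+O(1)$, because
\[
\sum_{u':\,|u'-u|<3R}\log\frac{3R}{|u'-u|\vee1}\le CR^d .
\]
In both cases \eqref{eq-avg} follows from \eqref{eq-log}. Averaging \eqref{eq-avg} over $u\in U$ gives $\var\phi_v^t=t+O(1)$, and hence $\var(\phi_v-\phi^t_v)=n-t+O(1)$.

For an integer $1\le j\le n/2$, let $H^j_v=\phi_v^j-(\phi_v-\phi_v^{n-j})$. This is the contribution of the $j$ largest scales minus that of the $j$ smallest. By the above, $\|H_v^j\|_2\le C\sqrt j$ and
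\[
\Cov(\phi_u,H_v^j)=j\wedge\tau+(n-j)\wedge\tau-\tau+O(1)=j\wedge\rho+O(1),
\]
where $\tau$ and $\rho$ are evaluated at $(u,v)$. Set $H=\sum_{1\le j\le n/2}j^{-7/4}H^j$. Then $\|H_v\|_2\le C\sum_jj^{-5/4}\le C$. Since $\rho\le n/2$, the sum $\sum_{j\le n/2}j^{-7/4}(j\wedge\rho)$ lies between $w-C$ and $Cw$.
\end{proof}

In particular, for each $A>0$,
\begin{equation}\label{eq-tame}
|\Cov(\phi+aH)-\tau|\le C_Aw\qquad\text{whenever }|a|\le A .
\end{equation}

\begin{lemma}\label{lem-sandwich}
Suppose that \eqref{eq-close} holds for some $\eps>0$, not necessarily small. Let $\kappa=C_0(\eps+\eps^2)$ with $C_0$ a large constant. There are centered Gaussian variables $\nu_v,\nu'_v$ of variance at most $C\kappa$, independent of each other and of everything else, such that
\[
\max_D(\phi+\eps H+\sqrt\kappa\,G)\preceq\max_D(\xi+\nu),\qquad
\max_D(\xi+\sqrt\kappa\,G)\preceq\max_D(\phi-\eps H+\nu').
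\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-H}, for large $C_0$,
\[
\Cov(\phi+\eps H)+\kappa\ge\Cov\phi+\eps w\ge\Cov\xi,\qquad
\Cov\xi+\kappa\ge\Cov\phi-\eps w+\kappa\ge\Cov(\phi-\eps H).
\]
On the diagonal $w=1$, so there the two ends of each chain differ by at most $C\kappa$. Take these differences as the variances of $\nu_v$ and $\nu_v'$, and apply Slepian's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm-stab}}

Let $\eps\le1$ and $t=\sqrt\eps$. All maxima are over $D$. Let $(\chi,Z)$ be any of the four pairs in Lemma~\ref{lem-sandwich}:
\[
(\phi,\ \eps H+\sqrt\kappa\,G),\qquad(\xi,\ \nu),\qquad(\xi,\ \sqrt\kappa\,G),\qquad(\phi,\ -\eps H+\nu').
\]
By \eqref{eq-log}, \eqref{eq-close} and \eqref{eq-tame}, the two fields $\chi\pm Z/t$ have covariances within $Cw$ of $\tau$, where $C$ does not depend on $\eps$. By Proposition~\ref{prop-upper}(a), we can therefore fix $z\ge|x|+\eta$, independent of $\eps$, such that with probability at least $1-\eta/2$ both have maximum at most $m_N+z$. Now
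\[
\chi+Z=(1-t)\chi+t(\chi+Z/t),\qquad
\chi=\frac1{1+t}(\chi+Z)+\frac t{1+t}(\chi-Z/t),
\]
and the maximum is a convex function. So on that event, for $|y|\le z$, if one of $\max\chi$ and $\max(\chi+Z)$ is at most $m_N+y$, then the other is at most $m_N+y+2tz$. Choose $\eps$ so that $2tz\le\eta/2$. Using the second pair, Lemma~\ref{lem-sandwich}, and the first pair,
\begin{align*}
\P(\max\xi\le m_N+x-\eta)&\le\P(\max(\xi+\nu)\le m_N+x-\eta/2)+\eta/2\\
&\le\P(\max(\phi+\eps H+\sqrt\kappa\,G)\le m_N+x-\eta/2)+\eta/2\\
&\le\P(\max\phi\le m_N+x)+\eta .
\end{align*}
The other inequality follows in the same way from the fourth pair, Lemma~\ref{lem-sandwich}, and the third pair. \qed

\subsection{Proofs of Proposition \ref{prop-lower} and Theorem \ref{thm-tight}}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Take $B$ from Lemma~\ref{lem-good}, with a constant $r$ so large that $D=B\cap V$ has at least $4^{-d}N^d/2$ points. Let $\xi$ be the BRW on $V_N$, restricted to $D$. Then \eqref{eq-close} holds with a large constant $\eps$. With $Z=-\eps H+\nu'$, Lemmas~\ref{lem-sandwich} and \ref{lem-second}(a) give
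\[
\P(\max_D(\phi+Z)>m_N+z)\ge\tfrac12\P(\max_D\xi>m_N+z)\ge cze^{-\gamma z},\qquad1\le z\le2\sqrt n .
\]
The field $\phi+Z$ is the average of $\phi$ and $\phi+2Z$, and the latter is $C$-bounded by \eqref{eq-tame}. By Proposition~\ref{prop-upper}(a), for $a>0$,
\[
\P(\max_D\phi>m_N+z-a)\ge cze^{-\gamma z}-\P(\max_D(\phi+2Z)>m_N+z+a)\ge\big(c-C(1+a)e^{-\gamma a}\big)ze^{-\gamma z}.
\]
Fix $a$ large, and replace $z$ by $z+a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tight}]
Proposition~\ref{prop-upper}(a) bounds the right tail. Let $F_N(x)=\P(M_N\le m_N+x)$. Proposition~\ref{prop-lower} with $V=V_N^{1/4}$ gives $F_N(1)\le1-c$ for large $N$, while $F_N(b)\ge1-c/2$ for some constant $b>1$. By Pr\'ekopa's theorem, $\log F_N$ is concave. Its slope on $(-\infty,1]$ is thus at least its average slope on $[1,b]$, which is at least a constant $c'>0$. Hence $F_N(x)\le e^{-c'(1-x)}$ for $x\le1$.
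\end{proof}

\section{Proofs of Theorems \ref{thm-conv} and \ref{thm-law}}\label{sec-limit}

We now assume (A.0)--(A.3). In Subsection~\ref{sec-approx} we build a field $\xi$ from $\varphi_K$, independent BRWs and independent local fields, and check that Theorem~\ref{thm-stab} applies to it. In Subsection~\ref{sec-law} we compute the law of its maximum. We use (A.2) only in the following form: there is a function $I$ on $\Z^d$ such that, uniformly in $u,v\in V_N^\delta$ with $|u-v|\le R$,
\begin{equation}\label{eq-A2}
\var\varphi_{N,v}=n+f(v/N)+g(0,0)+o(1),\qquad\E(\varphi_{N,u}-\varphi_{N,v})^2=I(u-v)+o(1).
\end{equation}
For the second formula, take $y$ in (A.2) to be the coordinatewise minimum of $u$ and $v$.

\subsection{The approximating field}\label{sec-approx}

We begin with the local field. For a large integer $L$ put $\ell=\log L$. Restrict $\varphi_{3L}$ to the central cube $(L,\dots,L)+V_L$, and rescale each variable to have variance $\ell$. This defines a field $\zeta$ on $V_L$. The scaling factors are $1+O(1/\ell)$, so covariances change by $O(1)$, and each variable changes by $O(\ell^{-1/2})$ in $L^2$. Hence, as $L\to\infty$,
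\begin{equation}\label{eq-zeta}
|\Cov\zeta-\tau_L|\le C,\qquad\E(\zeta_j-\zeta_{j'})^2=I(j-j')+o(1)\quad\text{uniformly in }|j-j'|\le R .
\end{equation}
Let $Y^L=\max\zeta-\gamma\ell$.

\begin{lemma}\label{lem-beta}
There are $\beta^*\in(0,\infty)$ and a sequence of values of $L$ tending to infinity along which $e^{-\gamma a}\beta(Y^L+a)\to\beta^*$ for every $a\in\R$.
\end{lemma}

\begin{proof}
Put $z=y+\frac3{2\gamma}\log\ell$, so that $\P(Y^L>y)=\P(\max\zeta>m_L+z)$. Propositions~\ref{prop-upper}(a) and \ref{prop-lower} give
\[
c\,\ell^{-3/2}z\,\mathbf 1_{\{z\le\sqrt\ell\}}\le e^{\gamma y}\P(Y^L>y)\le C\ell^{-3/2}ze^{-z^2/(C\ell)}\qquad\text{for }z\ge1 .
\]
Multiplying by $y$ and integrating, we get $c\le\beta(Y^L)\le C$ for large $L$. Let $\beta^*$ be a limit point. For fixed $a$ and large $L$,
\[
|e^{-\gamma a}\beta(Y^L+a)-\beta(Y^L)|\le|a|\int_{-|a|}^\infty e^{\gamma y}\P(Y^L>y)\,dy\le C|a|\,\ell^{-1/2}.\qedhere
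\]
\end{proof}

For each large integer $K$, put $k=\log K$ and choose $L=L(K)\ge K$ in this sequence. \emph{From now on $N\to\infty$ first and $K\to\infty$ afterwards.} The notation $o(1)$ refers to this iterated limit, and constants do not depend on $K$. Set
\[
\bar L=\lceil(1+1/k)L\rceil,\qquad Q=\lfloor(1-1/k)N/(K\bar L)\rfloor ,
\]
and let $B\subseteq V_Q$ be the set of Lemma~\ref{lem-good} with $r=k$. Let $D\subseteq V_N$ consist of the points
\[
v=\lceil Ni/K\rceil+\bar Lb+j,\qquad i\in V_K,\quad b\in B,\quad j\in V_L .
\]
Thus $D$ is divided into cells indexed by $i$, and each cell into boxes indexed by $b$. The gaps between cells are at least $N/(kK)$, and the gaps between boxes are at least $L/k$. We have
\[
|D|=(1-o(1))N^d,\qquad0\le n-(k+\log Q+\ell)=o(1).
\]
Let $X^i$ be BRWs on $V_Q$ and let $\zeta^{i,b}$ be copies of $\zeta$, all independent of each other and of $\varphi_K$. Define
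\[
\xi_v=\varphi_{K,i}+X^i_b+\zeta^{i,b}_j,\qquad v\in D .
\]

\begin{lemma}\label{lem-approx}
The field $\xi$ is $C$-bounded. Moreover, for all $\delta,\eps>0$, if $K$ and then $N$ are large enough, then $|\Cov\xi-\Cov\varphi_N|\le\eps w_N$ on $D^\delta\times D^\delta$, where $D^\delta=D\cap V_N^\delta$.
\end{lemma}

\begin{proof}
Let $u,v\in D$ have coordinates $(i,b,j)$ and $(i',b',j')$, and set
\[
\tau^*(u,v)=\begin{cases}\tau_K(i,i'),&i\ne i',\\ k+\hat\tau_Q(b,b'),&i=i',\ b\ne b',\\ k+\log Q+\tau_L(j,j'),&i=i',\ b=b'.\end{cases}
\]
We first check that
\begin{equation}\label{eq-star}
|\tau^*-\tau_N|\le C\log(2+\rho_N).
\end{equation}
In the first case, $K|u-v|/N$ lies between $|i-i'|-1+1/k$ and $|i-i'|+1$. The error is therefore $O(1)$ unless $|i-i'|=1$, and then it is $O(\log k)$ while $\rho_N\ge k/2$. In the second case, $|u-v|$ lies between $L|b-b'|/k$ and $4L|b-b'|$. Hence $\tau_N=k+\tau_Q(b,b')+O(\log k)$ and, as $\ell\ge k$, also $\rho_N\ge k/2+\rho_Q(b,b')$. Lemma~\ref{lem-good} then gives \eqref{eq-star}. In the third case, $\tau^*=\tau_N+o(1)$.

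By (A.0) for $\varphi_K$ and by \eqref{eq-zeta}, we have $\var\xi_v\le n+\alpha_0$ and, in each of the three cases,
\[
\E(\xi_u-\xi_v)^2+|\var\xi_u-\var\xi_v|\le2(n-\tau^*(u,v))+C .
\]
Together with \eqref{eq-star}, this shows that $\xi$ is $C$-bounded.

Now let $u,v\in D^\delta$, so that $i,i'\in V_K^{\delta/2}$. By (A.1) and \eqref{eq-zeta}, $|\Cov\xi-\tau^*|\le C_\delta$ and $|\Cov\varphi_N-\tau_N|\le C_\delta$. By \eqref{eq-star}, there is $R=R(\delta,\eps)$ such that the desired bound holds whenever $\rho_N(u,v)\ge R$. Two kinds of pairs remain, and for both we show that the covariances differ by $o(1)$.

If $|u-v|>Ne^{-R}$, then $|i-i'|\ge Ke^{-R}/2$. Since $|i/K-u/N|\le1/K$, and likewise for $i'$ and $v$, (A.3) and the local uniform continuity of $h$ give
\[
\Cov(\xi_u,\xi_v)=\Cov(\varphi_{K,i},\varphi_{K,i'})=h(u/N,v/N)+o(1)=\Cov(\varphi_{N,u},\varphi_{N,v})+o(1).
\]
If $|u-v|<e^R$, then $u$ and $v$ lie in the same box, because the gaps are larger than $e^R$. By \eqref{eq-A2} and the continuity of $f$,
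\[
\var\xi_v=k+f(i/K)+g(0,0)+\log Q+\ell+o(1)=\var\varphi_{N,v}+o(1),
\]
and the same holds at $u$. By \eqref{eq-A2} and \eqref{eq-zeta}, both $\E(\xi_u-\xi_v)^2$ and $\E(\varphi_{N,u}-\varphi_{N,v})^2$ equal $I(u-v)+o(1)$. So the covariances agree up to $o(1)$.
\end{proof}

\subsection{The limit law}\label{sec-law}

Let $X$ be the BRW on $V_Q$, let $Y_b$ be independent copies of $Y^L$, and put
\[
p(z)=\P\big(\max_{b\in B}(X_b+Y_b)>m_Q+z\big).
\]

\begin{lemma}\label{lem-sharp}
For $\eta>0$ there are $z_0$ and $K_0$ such that, for $z\ge z_0$ and $K\ge K_0$, all limit points of $p(z)/(\beta^*ze^{-\gamma z})$ as $N\to\infty$ lie in $[1-\eta,1+\eta]$.
\end{lemma}

\begin{proof}
For any $a\in\R$, the event defining $p(z)$ is unchanged if $(Y_b,z)$ is replaced by $(Y_b+a,z+a)$. Let $a>0$ and $z\ge a+1$. Lemma~\ref{lem-first} with shift $a$, and Lemma~\ref{lem-second}(b) with shift $-a$, give
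\begin{align*}
\limsup_{N\to\infty}p(z)&\le(z+a)e^{-\gamma z}\,\big(C_\eps e^{-\gamma a}+e^{C\eps}e^{-\gamma a}\beta(Y^L+a)\big),\\
\liminf_{N\to\infty}p(z)&\ge(z-a)e^{-\gamma z}\,\frac{(1-16d/k)\,e^{-C\eps}e^{\gamma a}\beta(Y^L-a)}{1+C_\eps\beta(Y^L-a)} .
\end{align*}
By Lemma~\ref{lem-beta}, as $K\to\infty$ the last factors tend to $C_\eps e^{-\gamma a}+e^{C\eps}\beta^*$ and $e^{-C\eps}\beta^*/(1+C_\eps e^{-\gamma a}\beta^*)$. Choose $\eps$ small, then $a$ large, and then $z_0$ and $K_0$ large.
\end{proof}

The next step is the usual conditioning on the coarse field, as in \cite{BDZ,DRZ}. Define
\[
\Lambda_K(x)=\E\exp\big(-\beta^*e^{-\gamma x}(\mathcal Z_K)_+\big),
\]
and note that $\Lambda_K$ is $\gamma$-Lipschitz.

\begin{lemma}\label{lem-model}
For every $x\in\R$, we have $\P(\max_D\xi\le m_N+x)=\Lambda_K(x)+o(1)$.
\end{lemma}

\begin{proof}
Let $S_i=\gamma k-\varphi_{K,i}$, so that $\mathcal Z_K=\sum_iS_ie^{-\gamma S_i}$. Let $\Delta=m_N-m_Q-\gamma(k+\ell)$, which is $o(1)$. Given $\varphi_K$ the cells are independent, so
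\[
\P(\max_D\xi\le m_N+x)=\E\prod_{i\in V_K}\big(1-p(S_i+x+\Delta)\big).
\]
Fix a small $\eta>0$. Since $p$ is monotone, $p(S_i+x+\Delta)$ eventually lies between the two values $p(S_i+x\pm\eta)$. By Lemma~\ref{lem-sharp}, there is $R=R(x,\eta)>0$ such that, for large $K$ and on the event $\{\min_iS_i\ge R\}$, all limit points of the product as $N\to\infty$ lie between the two values
\[
\exp\big(-\beta^*e^{-\gamma(x\pm C\eta)}\mathcal Z_K\big).
\]
This event has probability tending to one, by Proposition~\ref{prop-upper}(a) and because $\gamma k-m_K\to\infty$. By Fatou's lemma, the expectation lies between $\Lambda_K(x-C\eta)-o(1)$ and $\Lambda_K(x+C\eta)+o(1)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm-conv} and \ref{thm-law}]
Fix $x\in\R$ and $\eta>0$, and recall that $F_N(x)=\P(M_N\le m_N+x)$. Both $\varphi_N$ and $\xi$ are $C$-bounded, and $|V_N\setminus D^\delta|\le(2d\delta+o(1))N^d$. By Proposition~\ref{prop-upper}(b), we can fix $\delta<1/4$ so that each of these fields exceeds $m_N+x$ outside $D^\delta$ with probability at most $\eta$. By Lemma~\ref{lem-approx}, Theorem~\ref{thm-stab} applies to $\varphi_N$ and $\xi$ on $D^\delta$, with $V=V_N^\delta$. Together with Lemma~\ref{lem-model}, this gives
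\[
\Lambda_K(x-\eta)-2\eta-o(1)\le F_N(x)\le\Lambda_K(x+\eta)+2\eta+o(1).
\]
Since $\Lambda_K$ is $\gamma$-Lipschitz and $\eta$ is arbitrary,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}|F_N(x)-\Lambda_K(x)|=0 .
\]
Here $F_N$ does not depend on $K$, and $\Lambda_K$ does not depend on $N$. Hence both sequences converge, to the same limit $F(x)$.

By Theorem~\ref{thm-tight}, $F(+\infty)=1$ and $F(-\infty)=0$. The first fact and the continuity theorem for Laplace transforms show that $(\mathcal Z_K)_+$ converges in law to a finite random variable $\mathcal Z$, with $F(x)=\E\exp(-\beta^*e^{-\gamma x}\mathcal Z)$. The second fact shows that $\mathcal Z>0$ almost surely. Thus $\P(\mathcal Z_K\le0)\to0$, and $\mathcal Z_K$ itself converges in law to $\mathcal Z$. This proves Theorem~\ref{thm-law}.

Finally, $M_N-m_N$ is uniformly integrable by Theorem~\ref{thm-tight}. So $\E M_N-m_N$ converges, and Theorem~\ref{thm-conv} follows.
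\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem-first} and \ref{lem-second}}

Both proofs use the barrier $\psi_T(t)=(1+t\wedge(T-t))^{1/3}-1$. It is concave and $1$-Lipschitz on $[0,T]$, and it vanishes at both ends.

\begin{lemma}\label{lem-ballot}
For $T,z,y>0$ and $|\eps|\le1$, let $\Pi(\eps)$ be the probability that a Brownian bridge from $z$ to $y$ on $[0,T]$ stays above $\eps\psi_T$. With an absolute constant $C$,
\[
e^{-C|\eps|}\le\frac{\Pi(\eps)}{1-e^{-2zy/T}}\le e^{C|\eps|}.
\]
\end{lemma}

\begin{proof}
The reflection principle gives $\Pi(0)=1-e^{-2zy/T}$. Let $\eps>0$. Write the bridge as $l+b$, where $l$ is linear and $b$ is a standard bridge, and let $\mu=-\psi_T''$, a positive measure on $(0,T)$. Then $\int\psi_T'\,db=\int b\,d\mu$ and $\int(\psi_T')^2\le1$. The Cameron--Martin formula and Jensen's inequality give
\[
\frac{\Pi(\eps)}{\Pi(0)}=\E\Big[e^{-\eps\int b\,d\mu-\frac{\eps^2}2\int(\psi_T')^2}\,\Big|\,l+b\ge0\Big]\ge\exp\Big(-\eps\int\E[b_t\mid l+b\ge0]\,\mu(dt)-\eps\Big).
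\]
Conditioned to be positive, $l+b$ is a three-dimensional Bessel bridge \cite[Chapters VI and XI]{RY}. That is, it is the Euclidean norm of a Brownian bridge in $\R^3$ from a point of norm $z$ to a random point of norm $y$. By the triangle inequality, $\E[b_t\mid l+b\ge0]\le\sqrt{3(t\wedge(T-t))}$. Integrating by parts,
\[
\int\sqrt{t\wedge(T-t)}\,\mu(dt)\le\frac13\int_0^\infty(1+t)^{-2/3}t^{-1/2}\,dt<\infty .
\]
Hence $e^{-C\eps}\Pi(0)\le\Pi(\eps)\le\Pi(0)$.

By Pr\'ekopa's theorem, applied to finite sets of times, $\Pi$ is log-concave. So $\Pi(\eps)\Pi(-\eps)\le\Pi(0)^2$, and therefore $\Pi(0)\le\Pi(-\eps)\le e^{C\eps}\Pi(0)$.
\end{proof}

Let $T\ge1$ and $\theta=m(T)/T$. Then $1\le\theta\le\gamma$ and $\gamma(\gamma-\theta)=\frac3{2T}\log T$. Since $\frac tT\log T\le\log(1+t)$ on $[0,T]$,
\begin{equation}\label{eq-theta}
e^{dT-\theta^2T/2}=T^{3/2}e^{-(\gamma-\theta)^2T/2},\qquad e^{dt-\theta^2t/2}\le(1+t)^{3/2}\quad\text{for }0\le t\le T .
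\end{equation}
Put $W_v(t)=z+\theta t-X_v(t)$, a Brownian motion with drift $\theta$ started at $z$. The event $X_v+Y_v>m(T)+z$ is the event $W_v(T)<Y_v$.

Let $0<t\le T$, $0\le\eps\le1$ and $a=\eps\psi_T(t)$. For $s\le t$ we have $s\wedge(T-s)\le s\wedge(t-s)+t\wedge(T-t)$, and hence $\psi_T(s)\le\psi_t(s)+\psi_T(t)$. On the event that $W_v\ge-\eps\psi_T$ on $[0,t]$, we thus have $W_v+a\ge-\eps\psi_t$ on $[0,t]$. By Lemma~\ref{lem-ballot}, the density of $W_v(t)$ at $y$, restricted to this event, is at most
\begin{equation}\label{eq-density}
e^{C\eps}\sqrt{2/\pi}\;t^{-3/2}(z+a)(y+a)_+\exp\Big(\theta(y-z)-\frac{\theta^2t}2-\frac{(y-z)^2}{2t}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-first}]
By \eqref{eq-density} with $t=T$ and by \eqref{eq-theta}, the expected number of $v$ with $W_v\ge-\eps\psi_T$ on $[0,T]$ and $W_v(T)<Y_v$ is at most
\[
e^{C\eps}ze^{-\theta z}e^{-dT}\sum_v\beta(Y_v).
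\]
It remains to bound the probability that some $W_v$ hits $-\eps\psi_T$.

Let $q_j$ be the probability that a given $W_v$ first does so during $(j,j+1]$, for an integer $0\le j<T$. Clearly $q_0\le e^{-z^2/2}\le Ce^{-\theta z-z^2/(10T)}$. For $j\ge1$, put $a=\eps\psi_T(j)$. If $W_v(j)=x-a$ with $x\geq 0$, then to hit the barrier by time $j+1$ the path must drop by at least $x-1$. This has probability at most $Ce^{-x^2/4}$. By \eqref{eq-density},
\begin{align*}
q_j&\le Cj^{-3/2}(z+a)e^{-\theta(z+a)-\theta^2j/2}\int_0^\infty x\,e^{\theta x-x^2/4-(z+a-x)^2/(2j)}\,dx\\
&\le Cj^{-3/2}(z+a)e^{-\theta(z+a)-\theta^2j/2-z^2/(10T)},
\end{align*}
where we used $x^2/8+(z+a-x)^2/(2j)\ge(z+a)^2/(8+2j)$. There are at most $C_Ae^{dj+A\omega_T(j)}$ distinct paths up to time $(j+1)\wedge T$. By \eqref{eq-theta} and a union bound, the probability that some path hits the barrier is at most
\[
C_Aze^{-\theta z-z^2/(10T)}\sum_{0\le j<T}(1+\psi_T(j))\,e^{A\omega_T(j)-\eps\psi_T(j)} .
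\]
The sum is bounded uniformly in $T$, because $1/4<1/3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-second}]
Here $T=n$. Let the $Y_v$ be i.i.d.\ copies of $Y$, and let $E_v$ be the event that $W_v\ge\eps\psi_T$ on $[0,T]$ and $W_v(T)<Y_v$. By Lemma~\ref{lem-ballot} and \eqref{eq-theta},
\begin{equation}\label{eq-mean}
N^d\P(E_v)\ge e^{-C\eps-(\gamma-\theta)^2T/2}\int_0^\infty\frac{T(1-e^{-2zy/T})}{\sqrt{2\pi}}\,e^{\theta(y-z)-(y-z)^2/(2T)}\,\P(Y>y)\,dy .
\end{equation}

Let $u\ne v$, $t=\hat\tau_N(u,v)$ and $s=T-t\ge\log2$. Condition on $W_v$ and $Y_v$. On $E_v$, the path $W_u$ continues independently from the point $x=W_v(t)\ge\eps\psi_T(t)$. For $E_u$ to occur, it must stay nonnegative for a time $s$ and end below $Y_u$. By \eqref{eq-density} with $\eps=0$, this has probability at most
\[
\beta(Y)\,xe^{-\theta x}s^{-3/2}e^{-\theta^2s/2}\le C\beta(Y)\,e^{-\eps\psi_T(t)/2}e^{-ds},
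\]
where we used $xe^{-\theta x}\le e^{-x/2}$ and \eqref{eq-theta}. Each value of $s$ is a multiple of $\log2$ or equals $T$, and it arises from at most $e^{ds}$ points $u$. Therefore
\[
\sum_{u\ne v}\P(E_u\cap E_v)\le C_\eps\beta(Y)\,\P(E_v).
\]
By the Cauchy--Schwarz inequality,
\[
\P\big(\max_{v\in B}(X_v+Y_v)>m_N+z\big)\ge\P\Big(\bigcup_{v\in B}E_v\Big)\ge\frac{\lambda N^d\,\P(E_v)}{1+C_\eps\beta(Y)} .
\]
For (b), Fatou's lemma in \eqref{eq-mean} gives $\liminf_NN^d\P(E_v)\ge e^{-C\eps}\beta(Y)ze^{-\gamma z}$. For (a), take $\eps=1$ and $Y=1$, and replace $z$ by $z+1\le3\sqrt T$. The right side of \eqref{eq-mean} is then at least $cze^{-\gamma z}$.
\end{proof}

\end{document}
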